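\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[a4paper,margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Particular Case B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Particular Case D}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\wX}{\widehat X}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\title[Syzygies of Kummer varieties]{A short proof of Tirabassi's theorems
on syzygies of Kummer varieties}
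\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Syzygies, Koszul cohomology, Kummer varieties.}

\begin{document}

\begin{abstract}
We prove Tirabassi's bounds for properties $N_p$ and $N_p^r$ on Kummer
varieties from the basic theory of abelian varieties, in every
characteristic other than $2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be an abelian variety over an algebraically closed field $k$ with
$\operatorname{char}k\neq2$. Dividing by the involution $x\mapsto-x$ gives a
double cover $\pi\colon X\to K_X$ of the \emph{Kummer variety}. If $A$ is an
ample line bundle on $K_X$, then $A^n$ is normally generated for $n\ge2$ by
Sasaki \cite{Sa}, and the degrees of the equations of the resulting embedding
were bounded by Kempf \cite{Ke2} and Khaled \cite{Kh1,Kh2}. Tirabassi
\cite{Ti} extended these results to higher syzygies. We give a short proof of
her theorems.

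To state them, take an ample and globally generated line bundle $H$ on a
projective variety $Y$. The section ring $R_H=\bigoplus_{h\ge0}H^0(Y,H^h)$ is
a finite graded module over $S_H=\Sym H^0(Y,H)$. Write the $i$-th term of its
minimal free resolution as $\bigoplus_jS_H(-a_{ij})$.

\begin{dfn}[\cite{Gr,Pa}]
The bundle $H$ has \emph{property $N_p^r$} if $a_{ij}\le i+1+r$ for all
$0\le i\le p$ and all $j$. It has \emph{property $N_p$} if the $0$-th term is
$S_H$ and $a_{ij}=i+1$ for $1\le i\le p$.
\end{dfn}

On abelian varieties these properties were established for powers of ample
line bundles by Pareschi \cite{Pa}, who proved a conjecture of Lazarsfeld.
Pareschi and Popa \cite{PP1,PP2} refined his result with their theory of
$M$-regularity. Theorems A and C below are the counterparts for Kummer
varieties. They are Theorems A and C of \cite{Ti}, without the assumption
made there that $\operatorname{char}k$ divides neither $p+1$ nor $p+2$.

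\begin{thma}
Let $A$ be an ample line bundle on $K_X$ and let $p,r\ge0$. Then:
\begin{itemize}
\item[(a)] $A^n$ has property $N_p$ if $n\ge p+2$;
\item[(b)] $A^n$ has property $N_p^r$ if $(r+1)n\ge p+2$.
\end{itemize}
\end{thma}

For $p=1$ one recovers the bounds on the equations.

\begin{thmb}
The homogeneous ideal of $K_X$ in the embedding given by $A^n$ is generated
in degree $2$ if $n\ge3$, in degrees $\le3$ if $n=2$, and in degrees $\le4$
if $n=1$ and $A$ is normally generated.
\end{thmb}

The pullback $\pi^*A$ is always the square of an ample symmetric line bundle
$L$. The bounds drop by one when the base locus of $L$ is small.

\begin{thmc}
Let $\pi^*A\simeq L^2$, where $L$ is ample, symmetric and has no base
divisor. Let $p\ge1$ and $r\ge0$. Then:
\begin{itemize}
\item[(a)] $A^n$ has property $N_p$ if $n\ge p+1$;
\item[(b)] $A^n$ has property $N_p^r$ if $(r+1)n\ge p+1$.
\end{itemize}
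\end{thmc}

\begin{thmd}
If $L$ has no base divisor, the ideal above is generated in degree $2$ if
$n\ge2$, and in degrees $\le3$ if $n=1$ and $A$ is normally generated.
\end{thmd}

We keep Tirabassi's starting point, which is to pull the kernel bundle of
$A^n$ back to $X$ and twist it by $L^2$. Her proof then draws on four outside
inputs: Khaled's theorem on multiplication by even sections, an equivariance
computation adapted from Khaled, the results of \cite{PP2} on multiplying
sections of $L^2$ and $L^2\otimes\alpha$, and the $M$-regularity criterion of
\cite{PP1}. It ends with a separate induction on multiplication maps for each
of the two theorems. We replace all of this by two lemmas.
\begin{itemize}
\item[$\diamond$] The product $s(x+y)s(x-y)$ is even in $y$ and equals
$s(0)s(2x)$ on the diagonal. This settles the one multiplication map that has
to be examined directly (Lemma \ref{lem:add}).
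\item[$\diamond$] A dimension count on the dual variety kills the higher
cohomology of a tensor product (Lemma \ref{lem:tensor}). This one statement
takes the place of Khaled's theorem and of $M$-regularity, and gives Theorems
A and C together.
\end{itemize}

Both lemmas have antecedents. The product $s(x+y)s(x-y)$ comes from the
classical addition formula \cite[\S3]{Mu1}, and it also underlies Khaled's
method as used in \cite[Theorem 3.4]{Ti}. Lemma \ref{lem:tensor} and its
proof adapt the preservation of vanishing of Pareschi and Popa
\cite[Proposition 3.1]{PP3}, which Caucci \cite{Ca1} applied to syzygies.
There, one of the two factors must have no higher cohomology. Here both may
have some, and this is why Theorem C costs no additional work. For other
treatments of such borderline cases on abelian varieties, see \cite{PP2,It}.

Caucci \cite{Ca2} states the better bound $2n>p+2$ for property $N_p$, and
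reports that Jeon and Tirabassi also obtained it. His argument uses
$\mathbb Q$-twisted sheaves, fractional multiplication maps and theta groups.
We neither use nor prove that bound; see Remark \ref{rmk:sharp}.

Section 2 contains the reduction to a vanishing statement and the lemma on
tensor products. Section 3 treats multiplication by even sections, and
Section 4 deduces the theorems.

\subsubsection*{Notations}
\begin{itemize}
\item[$\diamond$] We put $g=\dim X$ and $\wX=\operatorname{Pic}^0X$. The
normalized Poincar\'e bundle on $X\times\wX$ is $\PP$.
\item[$\diamond$] The maps $i_X$, $2_X$ and $t_x$ are inversion, doubling and
translation by $x$. Projections from a product are written $p_i$ and
$p_{ij}$, and $\sigma,\delta\colon X\times X\to X$ are the sum and the
difference.
\item[$\diamond$] $\Bs(L)$ is the base locus of $L$. The empty set has
infinite codimension.
\end{itemize}

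\section{Background Material}

\subsection{Property $N_p^r$ and Kernel Bundles}

Let $Y$ and $H$ be as in the introduction. Put $W=H^0(Y,H)$ and define the
vector bundle $M=M_H$ by
\[
0\longrightarrow M\longrightarrow W\otimes\OO_Y\longrightarrow H
\longrightarrow0 .
\]
The next lemma is trivial in characteristic zero. That tensor powers of $M$
control syzygies in every characteristic is due to Kempf \cite{Ke1} and
Caucci \cite[\S4]{Ca1}; we give a direct argument.

\begin{lem}\label{lem:wedge}
Let $B$ be a vector bundle on $Y$ with $H^1(M^{\otimes j}\otimes B)=0$ for
$0\le j\le q$. Then $H^1(\Lambda^qM\otimes B)=0$.
\end{lem}

\begin{proof}
We use induction on $q$, the case $q=0$ being the hypothesis. For $q\ge1$,
the wedge product gives a map of short exact sequences
\begin{equation}\label{eq:wedge}
\begin{CD}
M\otimes\Lambda^{q-1}M @>>> W\otimes\Lambda^{q-1}M @>>>
 H\otimes\Lambda^{q-1}M\\
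@VVV @VVV @|\\
\Lambda^qM @>>> \Lambda^qW\otimes\OO_Y @>>> H\otimes\Lambda^{q-1}M .
\end{CD}
\end{equation}
Tensor it with $B$. The connecting map
$H^0(H\otimes\Lambda^{q-1}M\otimes B)\to H^1(\Lambda^qM\otimes B)$ is onto
because $H^1(B)=0$. It factors through
$H^1(M\otimes\Lambda^{q-1}M\otimes B)$, which vanishes by the inductive
hypothesis applied to $M\otimes B$.
\end{proof}

\begin{cor}\label{cor:crit}
If $H^1(M^{\otimes j}\otimes H^h)=0$ for $0\le j\le p+1$ and $h\ge r+1$, then
$H$ has property $N_p^r$. If moreover $r=0$, it has property $N_p$.
\end{cor}

\begin{proof}
The space $\Tor_i^{S_H}(R_H,k)_{i+1+h}$ is the homology of the Koszul complex
\[
\Lambda^{i+1}W\otimes H^0(H^h)\to\Lambda^iW\otimes H^0(H^{h+1})\to
\Lambda^{i-1}W\otimes H^0(H^{h+2}).
\]
The kernel of the second map is $H^0(\Lambda^iM\otimes H^{h+1})$. By the
lower row of \eqref{eq:wedge}, the homology therefore embeds in
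$H^1(\Lambda^{i+1}M\otimes H^h)$. This group vanishes for $i\le p$ and
$h\ge r+1$ by Lemma \ref{lem:wedge}, which gives $N_p^r$.

The map $S_H\to R_H$ is bijective in degrees $0$ and $1$. So for $r=0$ the
resolution starts with $S_H$, and minimality forces $a_{ij}\ge i+1$ for
$i\ge1$. This gives $N_p$.
\end{proof}

\subsection{Line Bundles on Abelian Varieties}

Apart from general facts on coherent cohomology, we use only the following.
\begin{itemize}
\item[(F1)] An ample line bundle $L$ on $X$ has nonzero sections and no
higher cohomology, and $\phi_L\colon X\to\wX$,
$x\mapsto t_x^*L\otimes L^{-1}$, is an isogeny \cite[\S\S8, 16]{Mu2}.
\item[(F2)] For any line bundle $P$ on $X$, the theorem of the square and the
seesaw principle give
$\sigma^*P\otimes\delta^*P\simeq P^2\boxtimes(P\otimes i_X^*P)$. For
$\alpha\in\wX$ one has $i_X^*\alpha\simeq\alpha^{-1}$ and
$\delta^*\alpha\simeq\alpha\boxtimes\alpha^{-1}$ \cite[\S\S5, 6, 8]{Mu2}.
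\item[(F3)] Since $\operatorname{char}k\ne2$, the sheaf $(2_X)_*\OO_X$ is the
direct sum of the $\eta\in\wX$ with $\eta^2\simeq\OO_X$
\cite[\S\S7, 15]{Mu2}.
\item[(F4)] The sheaf $R^jp_{1*}\PP$ is zero for $j\ne g$, and is the
skyscraper $k(0)$ for $j=g$ \cite[\S13]{Mu2}.
\item[(F5)] If $A$ is ample on $K_X$, then $\pi^*A\simeq L^2$ with $L$ ample
and $i_X^*L\simeq L$. This is the standard description of totally symmetric
bundles; see \cite[\S2]{Mu1} and \cite[\S23, Theorem 3]{Mu2}.
\end{itemize}

\subsection{Vanishing for Tensor Products}

For a vector bundle $E$ on $X$, consider the closed sets
\[
V^i(E)=\{\alpha\in\wX : H^i(E\otimes\alpha)\ne0\}.
\]

\begin{dfn}
The bundle $E$ is I.T.(0) if $V^i(E)=\emptyset$ for all $i\ge1$. We call it
\emph{admissible} if $V^i(E)=\emptyset$ for all $i\ge2$ and $V^1(E)\ne\wX$.
\end{dfn}

\begin{lem}\label{lem:tensor}
Let $E$ and $F$ be admissible vector bundles with $\codim V^1(F)\ge2$; for
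instance, $F$ may be any \textup{I.T.(0)} bundle. Then $E\otimes F$ is
\textup{I.T.(0)}.
\end{lem}

\begin{proof}
Twisting $F$ by an element of $\wX$ preserves the hypotheses, so it suffices
to show that $H^i(E\otimes F)=0$ for $i>0$. On $X\times X\times\wX$ put
\[
G=p_1^*E\otimes p_2^*F\otimes(\delta\times\mathrm{id})^*\PP .
\]
The map $\delta$ is flat, and its fibre over $0$ is the diagonal $\Delta$. By
(F4), flat base change and the projection formula, $R^jp_{12*}G$ is zero for
$j\neq g$ and is $(E\boxtimes F)|_\Delta$ for $j=g$. Hence
\[
H^i(E\otimes F)\simeq H^{g+i}(G).
\]

Now project to $\wX$. On the fibre over $\alpha$, the bundle $G$ is
$(E\otimes\alpha)\boxtimes(F\otimes\alpha^{-1})$. By the K\"unneth formula
this has no $H^j$ for $j\ge3$, no $H^2$ unless $\alpha^{-1}\in V^1(F)$, and
no $H^1$ unless $\alpha\in V^1(E)$ or $\alpha^{-1}\in V^1(F)$. By cohomology
and base change, $R^jp_{3*}G$ is thus supported in codimension $\ge j$ for
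every $j$. So $H^l(\wX,R^jp_{3*}G)=0$ for $l+j>g$, and the Leray spectral
sequence gives $H^{g+i}(G)=0$ for $i>0$.
\end{proof}

\section{Multiplication by Even Sections}

From now on $A$ is ample on $K_X$, and $\pi^*A=L^2$ with $L$ ample and
symmetric. As $\pi\circ i_X=\pi$, the involution acts on $L^{2n}=\pi^*A^n$,
and it acts trivially on the fibre over $0$. In particular, odd sections
vanish at $0$. The space of even sections is
\[
W_n=\pi^*H^0(K_X,A^n)\subseteq H^0(X,L^{2n}).
\]
Put
\[
Z=\{\beta^2 : \beta\in\wX,\ 0\in\Bs(L\otimes\beta)\}\subseteq\wX .
\]
Since $0\in\Bs(t_x^*L)$ exactly when $x\in\Bs(L)$, the set $Z$ is the image
of $\Bs(L)$ under the isogeny $2\phi_L$. It is therefore closed, and
\begin{equation}\label{eq:codim}
\codim Z=\codim\Bs(L)\ge1 .
\end{equation}

\begin{lem}\label{lem:add}
The system $W_1$ has no base points. For $\alpha\notin Z$, the multiplication
map
\[
H^0(L^2\otimes\alpha)\otimes W_1\longrightarrow H^0(L^4\otimes\alpha)
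\]
is surjective.
\end{lem}

\begin{proof}
Let $\alpha\notin Z$, and let $\beta\in\wX$ be any square root of $\alpha$.
The sections $s\in H^0(L\otimes\beta)$ with $s(0)\ne0$ form the complement of
a hyperplane, so they span $H^0(L\otimes\beta)$. For such an $s$, (F2) gives
a section
\[
f(x,y)=s(x+y)\,s(x-y)\ \in\ H^0(L^2\otimes\alpha)\otimes H^0(L^2).
\]
The divisor of $f$ is invariant under $y\mapsto-y$, so $f$ is either even or
odd in $y$. It is not odd, because $f(0,0)\ne0$. Hence
$f\in H^0(L^2\otimes\alpha)\otimes W_1$. For each $y$, the section
$f(\,\cdot\,,y)=t_y^*s\cdot t_{-y}^*s$ is nonzero, so $y$ is not a base point
of $W_1$.

Multiplication is restriction to the diagonal, and $f(x,x)=s(0)\,s(2x)$. Thus
the image contains $2_X^*H^0(L\otimes\beta)$. (The isomorphism
$2_X^*(L\otimes\beta)\simeq L^4\otimes\alpha$ is unique up to a scalar, so
this subspace is well defined.) Finally, (F3) and the projection formula give
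\[
H^0(L^4\otimes\alpha)=\bigoplus_{\beta^2=\alpha}2_X^*H^0(L\otimes\beta).
\qedhere
\]
\end{proof}

In particular $A$ is globally generated. For $n\ge1$ we may therefore define
the vector bundle
\[
E_n=\pi^*M_{A^n}\otimes L^2 .
\]
The two lemmas now yield Tirabassi's main technical result
\cite[Theorem 3.6]{Ti}.

\begin{prop}\label{prop:E}
For every $n\ge1$, the bundle $E_n$ is admissible and $V^1(E_n)\subseteq Z$.
\end{prop}

\begin{proof}
For $j\ge0$ and $\alpha\in\wX$ there is an exact sequence
\[
0\to E_n\otimes L^j\otimes\alpha\to W_n\otimes L^{j+2}\otimes\alpha\to
L^{2n+j+2}\otimes\alpha\to0 .
\]
By (F1), the first term has no cohomology in degrees $\ge2$, and its $H^1$ is
the cokernel of
\[
\mu_{n,j}\colon W_n\otimes H^0(L^{j+2}\otimes\alpha)\longrightarrow
H^0(L^{2n+j+2}\otimes\alpha).
\]
In view of \eqref{eq:codim}, we only have to show that $\mu_{n,0}$ is onto
for $\alpha\notin Z$.

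For $n=1$ this is Lemma \ref{lem:add}, so $E_1$ is admissible. By Lemma
\ref{lem:tensor}, $E_1\otimes L^j$ is then I.T.(0) for $j\ge1$, so
$\mu_{1,j}$ is onto as well. Applying
$\mu_{1,0},\mu_{1,2},\dots,\mu_{1,2n-2}$ in turn, we find that
$W_1^{\otimes n}\otimes H^0(L^2\otimes\alpha)$ maps onto
$H^0(L^{2n+2}\otimes\alpha)$. This map factors through $\mu_{n,0}$, because a
product of even sections is even.
\end{proof}

\section{Syzygies and Equations of Kummer Varieties}

Both theorems follow from one vanishing statement.

\begin{prop}\label{prop:van}
Let $n\ge1$. Then $H^1(K_X,M_{A^n}^{\otimes j}\otimes A^m)=0$ in each of the
following cases:
\begin{itemize}
\item[(i)] $m>j\ge0$;
\item[(ii)] $m=j\ge2$ and $L$ has no base divisor.
\end{itemize}
\end{prop}

\begin{proof}
As $\operatorname{char}k\neq2$, the sheaf $\OO_{K_X}$ is a direct summand of
$\pi_*\OO_X$. It is therefore enough to show that
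\[
\pi^*(M_{A^n}^{\otimes j}\otimes A^m)=E_n^{\otimes j}\otimes L^{2(m-j)}
\]
is I.T.(0). By Proposition \ref{prop:E} and Lemma \ref{lem:tensor}, tensoring
with $E_n$ preserves this property. In case (i), start from the ample line
bundle $L^{2(m-j)}$. In case (ii), start from $E_n\otimes E_n$. It is I.T.(0)
by Lemma \ref{lem:tensor}, since $\codim V^1(E_n)\ge\codim\Bs(L)\ge2$.
\end{proof}

\begin{proof}[Proof of Theorems A and C]
We apply Corollary \ref{cor:crit} to $H=A^n$. Let $0\le j\le p+1$ and
$h\ge r+1$, and put $m=nh$. In Theorem A(b) we have $m\ge p+2>j$, which is
case (i) of Proposition \ref{prop:van}. In Theorem C(b) we have
$m\ge p+1\ge j$. Either $m>j$, which is again case (i), or $m=j=p+1\ge2$,
which is case (ii). Taking $r=0$ gives part (a) of both theorems.
\end{proof}

\begin{proof}[Proof of Particular Cases B and D]
The bundle $A^n$ is normally generated, by Theorem A with $p=0$ if $n\ge2$
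and by assumption if $n=1$. So its section ring is the homogeneous coordinate
ring, and $N_1^r$ says that the ideal is generated in degrees $\le r+2$. Now
take $p=1$ in Theorems A and C.
\end{proof}

\begin{rmk}
Theorems A and C concern the section ring and require no normal generation.
In \cite{Ti} the consequences for the ideal when $n=1$ are also stated
without it. The deduction there uses the surjectivity of $S_A\to R_A$ in
degrees $\ge r+1$. This is not a formal consequence of $N_0^r$, and we claim
those consequences only in the form given above.
\end{rmk}

\begin{rmk}\label{rmk:sharp}
In Proposition \ref{prop:E}, ``admissible'' cannot be improved to I.T.(0). If
$L$ is principal, every section of $L^2$ is even \cite[\S3]{Mu1}, whereas the
very ample bundle $L^{2n+2}$ has nonzero odd sections. So $\mu_{n,0}$ is not
onto for $\alpha=\OO_X$, and $H^1(E_n)\ne0$ for all $n\geq1$.

For $n=2$ and $p=1$, Lemma 5.4 in the arXiv version of \cite{Ca2} asserts
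that $E_2$ is I.T.(0), so that lemma does not hold as stated. This does not
disprove the bound $2n>p+2$. However, Corollary \ref{cor:crit} cannot give
that bound in general. For $g=1$ and $\deg L=1$ one has $K_X=\mathbb P^1$ and
$M_{A^n}=\OO(-1)^{\oplus n}$, so
$H^1(M_{A^n}^{\otimes(p+1)}\otimes A^n)\ne0$ as soon as $p>n$.
\end{rmk}

\end{document}
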